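\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt
        \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \medbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\eps}{\varepsilon}
\newcommand{\com}{\mathop{\rm com}}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A quasi-polynomial bound on the chromatic number of short-holed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is short-holed if it has no induced cycle of length at least
  five.  Such graphs have no odd hole, so their chromatic number is
  bounded by a function of their clique number $\omega$.  The best
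  published bound is $10^{20}2^{\omega^2}$, Scott and Seymour asked for
  a single exponential, and Sivaraman conjectured that $\omega^2$ is
  enough.  We prove that $2^{O(\log^3\omega)}$ colors suffice.  The
  proof uses a recursive decomposition with exponentially many parts,
  built so that each vertex has to avoid only polynomially many of
  them.  Cover-free families then merge the parts into few classes.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges.  A \emph{hole}
is an induced cycle on four or more vertices, and a graph is
\emph{short-holed} if all its holes have exactly four vertices.  We
write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for
its clique number.  A class of graphs is \emph{$\chi$-bounded} if
$\chi$ is bounded on it by a function of $\omega$.  The symbol $\log$
stands for the logarithm in base~2.

\vspace{2ex}

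Thomass\'e, Trotignon and Vu\v skovi\'c~\cite{ttv} asked whether the
chromatic number of a graph is controlled by its clique number and by
the chromatic numbers of its triangle-free induced subgraphs.  They had
in view the conjecture of Gy\'arf\'as~\cite{gyarfas} that graphs with
no odd hole are $\chi$-bounded, and they proved both statements for
bull-free graphs.  Since then, their question has been answered in the
negative by Carbonero, Hompe, Moore and Spirkl~\cite{chms}, their bound
for bull-free graphs has been made polynomial in
$\omega$~\cite{ccdo,hajebi}, and the conjecture has been proved.

\begin{theorem}[Scott and Seymour~\cite{oddholes}]
  \label{th:ss}
  If $G$ has no odd hole, then $\chi(G)\le 2^{2^{\omega(G)+2}}$.
\end{theorem}

What remains is to find the order of magnitude of the bound, and
short-holed graphs are the usual test case.  They have no odd hole.
They include the weakly chordal graphs, the complements of all cycles of
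length at least six, and the graphs with $\chi\ge\omega^{1.14}$
constructed in~\cite{oddholes}.

\begin{conjecture}[Sivaraman~\cite{sivaraman}]
  \label{conj:s}
  Every short-holed graph $G$ satisfies $\chi(G)\le\omega(G)^2$.
\end{conjecture}

As far as we know, the best published bound for short-holed graphs is
$10^{20}2^{\omega^2}$.  It is statement 12.13 in the survey of Scott
and Seymour~\cite{survey}, who ask there for a singly exponential
bound.  The conjecture of Ho\`ang and McDiarmid~\cite{hm}, that every
odd-hole-free graph with an edge splits into two parts of smaller
clique number, would give $2^{\omega-1}$.  Polynomial bounds are known
when more is forbidden, for instance an induced
biclique~\cite{poly7}, the path on five vertices~\cite{nguyen}, or
certain other small graphs~\cite{hswy}.  Our result is the following.

\begin{theorem}
  \label{th:main}
  There is a constant $C$ such that every non-empty short-holed graph
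  $G$ satisfies $\chi(G)\le 2^{C\log^3\omega(G)}$.
\end{theorem}

The proofs in~\cite{ttv,oddholes,sivaraman} lower the clique number by
one at each step.  If every step multiplies the number of colors by at
least two, then the outcome is at least exponential.  We lower the
clique number by a constant \emph{factor}, at a cost of
$\omega^{O(\log\omega)}$.

\vspace{2ex}

In Section~\ref{sec:frames}, we collect simple facts on two consecutive
levels of a breadth-first search.  Levels are used here as
in~\cite{oddholes,sivaraman}.  We often rely on the remark that, of two
sets complete to each other, one has at most half the clique number of
their union.  This remark is also behind the quasi-polynomial bound of
Scott, Seymour and Spirkl~\cite{poly4} for $P_5$-free graphs.

\vspace{2ex}

In Section~\ref{sec:cliques}, we study cliques of nearly maximum size.
We call a set \emph{tame} when it does not contain two such cliques
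that are anticomplete, and we show that the vertices of a level whose
neighborhood in the previous level is not tame induce a graph with
small clique number.

\vspace{2ex}

In Section~\ref{sec:mass}, we prove that two kinds of subsets of a
level can be covered by few sets with smaller clique number.  These
are the subsets that our decomposition puts aside.

\vspace{2ex}

Section~\ref{sec:schemes} contains the main idea.  We split the graph
recursively into odd and even levels, which gives exponentially many
parts.  However, the search inside a set is allowed to pass through all
outside vertices whose neighborhood in the set is tame.  This keeps
each of these neighborhoods inside polynomially many parts.

\vspace{2ex}

In Section~\ref{sec:chi}, we merge the parts with the color reduction
that Linial~\cite{linial} introduced for distributed algorithms, and we
deduce Theorem~\ref{th:main}.

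\vspace{2ex}

We do not obtain a polynomial bound, so Conjecture~\ref{conj:s} is
still open.  Nor do we cover all graphs with no odd hole, because
Sections~\ref{sec:frames} and~\ref{sec:cliques} use the absence of long
even holes.

\begin{question}
  Is the chromatic number of odd-hole-free graphs bounded by a
  quasi-polynomial function of the clique number?
\end{question}

\section{Frames}
\label{sec:frames}

Until the proof of Theorem~\ref{th:main}, we fix an integer
$k\ge 10^{10}$ and a non-empty short-holed graph $G$ with
$\omega(G)\le k$.  We also fix
$$\sigma=10^{-4},\qquad \beta=10^{-6},\qquad \delta=10^{-8},\qquad
\eps=10^{-9}.$$
All constants hidden in the notation $O(\cdot)$ are absolute.

We identify a set of vertices with the subgraph that it induces.
Connected sets are non-empty.  For a set $X$, we denote by $N(X)$ the
set of vertices outside $X$ with a neighbor in $X$.  For a non-empty
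clique $K$, we denote by $\com(K)$ the set of vertices outside $K$
adjacent to all of $K$.  Two disjoint sets are \emph{complete} if all
edges between them are present, and \emph{anticomplete} if none is.  A
set $A$ \emph{covers} a set $B$ if $B\subseteq N(A)$.

A clique is \emph{big} if it has more than $(1-\eps)k$ vertices.  A set
is \emph{light} if it contains no big clique.  The \emph{mass} $m(Z)$
of a set $Z$ is the least number of light sets whose union is $Z$.
Mass is monotone and subadditive.  Moreover, the mass of a union of
pairwise anticomplete sets is the maximum of their masses.  We use
these facts without mention.  Our goal is to bound $m(V(G))$.

A \emph{frame} is a triple $(X,A,B)$ of sets of vertices such that $X$
is connected, $A\subseteq N(X)$, and $B$ is disjoint from $X\cup N(X)$.
In a frame, we write $A_b$ for the set of neighbors in $A$ of a vertex
$b\in B$.

\begin{lemma}
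  \label{l:square}
  If $(X,A,B)$ is a frame and $b,c\in B$ are adjacent, then
  $A_b\sm A_c$ is complete to $A_c\sm A_b$.
\end{lemma}

\Proof Suppose that $a\in A_b\sm A_c$ and $a'\in A_c\sm A_b$ are
non-adjacent.  Then the path $a\,b\,c\,a'$ and an induced path from $a$
to $a'$ with interior in $X$ form a hole of length at least five.
\bbox

The next lemma is a standard argument on minimal connected dominating
sets; compare Bacs\'o and Tuza~\cite{bt}.

\begin{lemma}
  \label{l:dom}
  If $(X,A,B)$ is a frame and $B$ is connected, then some non-empty
  clique of $B$ covers $A\cap N(B)$.
\end{lemma}

\Proof Let $K$ be a minimal connected subset of $B$ that covers
$A\cap N(B)$, and suppose that $K$ is not a clique.  Let $b,b'$ be at
maximum distance in $G[K]$.  They are non-adjacent, and both
$K\sm\{b\}$ and $K\sm\{b'\}$ are connected.  By minimality, there are
$a,a'\in A$ whose only neighbors in $K$ are $b$ and $b'$ respectively.
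Take an induced path of $K$ from $b$ to $b'$ and add $a$ and $a'$.  If
$a$ and $a'$ are non-adjacent, add also an induced path between them
with interior in $X$.  This gives a hole of length at least five.
\bbox

For an integer $w$, a set is \emph{$w$-small} if its clique number is
at most $w/2$.

\begin{lemma}
  \label{l:top}
  Let $(X,A,B)$ be a frame such that $B$ is connected and
  $\omega(A)\le w$.  Then there is a vertex $x\in B$ such that
  $(A\cap N(B))\sm A_x$ is the union of at most $k-1$ sets that are
  $w$-small.
\end{lemma}

\Proof Let $K$ be given by Lemma~\ref{l:dom}.  By
Lemma~\ref{l:square}, for all distinct $b,c\in K$, one of $A_b\sm A_c$
and $A_c\sm A_b$ is $w$-small.  Since every tournament has a
Hamiltonian path, we may number $K$ as $b_1,\dots,b_r$ so that each
$A_{b_{i+1}}\sm A_{b_i}$ is $w$-small.  The union of these $r-1$ sets
contains $(A\cap N(B))\sm A_{b_1}$, so we take $x=b_1$.  \bbox

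We call such a vertex $x$ a \emph{top} of $B$.

\section{Big cliques}
\label{sec:cliques}

For a clique $C$, let $D(C)$ be the set of all vertices of $G$ with at
least $\delta k$ neighbors in $C$.  Note that $C\subseteq D(C)$ when
$C$ is big.

\begin{lemma}
  \label{l:dense}
  There is a number $\Gamma_1=k^{O(\log k)}$ such that
  $m(D(C))\le\Gamma_1$ for every clique $C$.
\end{lemma}

\Proof Since $m(C)\le k$, it is enough to consider $B=D(C)\sm C$.  For
$b\in B$, let $C_b$ be the set of neighbors of $b$ in $C$.

Fix $b\in B$.  The \emph{gain} of a neighbor $c\in B$ of $b$ is the set
$C_c\sm C_b$.  Two neighbors $c,c'$ of $b$ whose gains are incomparable
under inclusion are adjacent.  Indeed, otherwise pick $a$ in the gain
of $c$ only, and $a'$ in the gain of $c'$ only; then
$a\,c\,b\,c'\,a'$ is a hole of length five.  We use this fact to
define two subsets of $C$.

First, there are at most $k$ distinct gains of any given size, so at
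most $k^2$ non-empty gains.  A random sample of
$\lceil 3\eps^{-1}\ln k\rceil$ vertices of $C$ misses a given set of
size at least $\eps k$ with probability at most $k^{-3}$.  Hence some
set $S_1(b)\subseteq C$ of size $O(\log k)$ meets every gain of size at
least $\eps k$.

Second, for $a\in C\sm C_b$, let $N_b(a)$ be the set of common
neighbors of $a$ and $b$ in $B$.  For distinct $a,a'\in C\sm C_b$, the
sets $N_b(a)\sm N_b(a')$ and $N_b(a')\sm N_b(a)$ are complete to each
other, so one of them is $k$-small.  A tournament on at most $k$
vertices has a dominating set of size at most $1+\log k$.  So there is
a set $S_2(b)\subseteq C\sm C_b$ of size at most $1+\log k$ such that
for every $a\in C\sm C_b$, there is $s\in S_2(b)$ (possibly $s=a$) for
which $N_b(a)\sm N_b(s)$ is $k$-small.

Set $S(b)=S_1(b)\cup S_2(b)$, and color $b$ with the triple
$(|C_b|,\,S(b),\,S(b)\cap C_b)$.  This uses $k^{O(\log k)}$ colors.  We
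claim that every color class is light.  Suppose that $K$ is a
monochromatic big clique, and let $S$ be the common value of $S(b)$ for
$b\in K$.  Then every vertex of $S$ is complete or anticomplete to $K$.

Let $b\in K$.  For every other $c\in K$, the set $C_c\sm C_b$ is
disjoint from $S$, so $|C_b\sm C_c|=|C_c\sm C_b|<\eps k$.  Thus there
are fewer than $\eps k|K|$ non-edges between $C_b$ and $K$.  Since $K$
is big, fewer than $\eps k$ vertices of $C_b$ are complete to $K$, so
at least $(\delta-\eps)k=9\eps k$ of them have a non-neighbor in $K$.
Hence some $a\in C_b$ has at least one and at most $|K|/9$
non-neighbors in $K$.  Let $c$ be one of them.  The neighbors of $a$ in
$K$ form a clique of size more than $k/2$ in $N_c(a)$.  So some
$s\in S_2(c)$ has a neighbor in $K$.  But $s$ is not adjacent to $c$, a
contradiction.  \bbox

A set is \emph{tame} if it does not contain two anticomplete cliques,
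each of size at least $(1-\beta)k$.  Every subset of a tame set is
tame.  A sequence $C_1,\dots,C_r$ of big cliques is \emph{sparse} if
$C_j\cap D(C_i)=\emptyset$ whenever $i<j$.  The cliques of a sparse
sequence are pairwise disjoint.

\begin{lemma}
  \label{l:three}
  A tame set contains no sparse sequence of three big cliques.
\end{lemma}

\Proof Suppose that $C_1,C_2,C_3$ is such a sequence.  For $i<j$, no
set of fewer than $\beta k/2$ vertices meets all edges between $C_i$
and $C_j$, since deleting it would contradict tameness.  By K\H{o}nig's
theorem, there is a matching of size at least $\beta k/2$ between $C_i$
and $C_j$.  Pick one edge from each of the three matchings, uniformly
and independently.  This selects two vertices in each clique.

In a given clique, the two selected vertices coincide with probability
at most $2/(\beta k)$.  Apart from the three chosen edges, there are
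nine pairs of selected vertices lying in different cliques.  The two
vertices of such a pair are independent, and the one in the later
clique has fewer than $\delta k$ neighbors in the earlier clique.  So
they are adjacent with probability at most $2\delta/\beta$.  Since
$6/(\beta k)+18\delta/\beta<1$, some choice yields a hole of length
six, a contradiction.  \bbox

\begin{lemma}
  \label{l:wild}
  If $(X,A,B)$ is a frame, then the set of all $b\in B$ such that $A_b$
  is not tame is light.
\end{lemma}

\Proof Suppose not.  Then there is a clique $K\subseteq B$ with
$|K|>k/2$ such that for every $x\in K$, the set $A_x$ contains two
anticomplete cliques $C_x$ and $C'_x$ of size at least $(1-\beta)k$.
The \emph{trace} $\tau(a)$ of a vertex $a\in A$ is the set of its
neighbors in $K$.  By Lemma~\ref{l:square}, non-adjacent vertices of
$A$ have traces that are comparable under inclusion.  We say that $a$
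is \emph{$t$-thin} if $|\tau(a)|\le t$.

\vspace{2ex}

\noindent (1) {\em For every $c\in K$, the set $A_c$ contains a clique
  $E_c$ of at least $(\sigma/2-\beta)k$ vertices that are all
  $(\sigma k/2)$-thin.}

\vspace{1ex}

Set $t=\sigma k/2$.  If all of $C_c\cup C'_c$ is $t$-thin, we are done.
Otherwise, among the vertices of $C_c\cup C'_c$ that are not $t$-thin,
let $u$ have a trace of minimum size, say $u\in C_c$.  The vertices of
$C'_c$ that are not $t$-thin are complete to $\tau(u)$, so there are at
most $k-t$ of them.  The rest of $C'_c$ is as required.  This
proves~(1).

\vspace{2ex}

\noindent (2) {\em Let $t\ge1$.  There are fewer than $k/5$ vertices
  $x\in K$ such that $A_x$ contains a clique of more than $20t$
  vertices that are all $t$-thin.}

\vspace{1ex}

Otherwise, fix such a clique $F_x$ for each of at least $k/5$ vertices
$x$.  Select every vertex of $K$ independently with probability
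$1/(2t)$.  Keep a vertex $u\in F_x$ when $x$ is the only selected
vertex of $\tau(u)$.  For given $x$ and $u$, this has probability at
least $1/(4t)$.  A vertex is kept for at most one $x$, and vertices
kept for different values of $x$ have incomparable traces.  So the kept
vertices form a clique, whose expected size is more than $k$.  This
proves~(2).

\vspace{2ex}

Let $K'$ be the set of vertices of $K$ that are exceptional in~(2)
neither for $t=\beta k$ nor for $t=\sigma k$.  Then $|K'|>k/10$.  For
$x\in K'$, choose $d_x\in C_x$ and $d'_x\in C'_x$, each with a trace of
minimum size in its clique.

\vspace{2ex}

\noindent (3) {\em For every $x\in K'$, we have
  $|\tau(d_x)\cup\tau(d'_x)|\le 21\beta k$.}

\vspace{1ex}

If $u\in C'_x$ satisfies $|\tau(u)|\le|\tau(d_x)|$, then $\tau(u)$ is
complete to $C_x$, so $u$ is $\beta k$-thin.  There are at most
$20\beta k$ such vertices.  The other vertices of $C'_x$ are complete
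to $\tau(d_x)$, so $|\tau(d_x)|\le21\beta k$.  The same holds for
$d'_x$, and the two traces are comparable.  This proves~(3).

\vspace{2ex}

From now on, \emph{thin} means $\sigma k$-thin, and other vertices of
$A$ are \emph{thick}.  Pick $x\in K'$ and $c\in K$ uniformly and
independently.  By~(3), the vertex $c$ is adjacent to $d_x$ or $d'_x$
with probability at most $42\beta$.  The set $C_x\cup C'_x$ has at most
$40\sigma k$ thin vertices, each adjacent to $c$ with probability at
most $2\sigma$.  Given $c$, each vertex of $E_c$ is adjacent to $x$
with probability at most $5\sigma$.  Since $42\beta+1/3+10\sigma<1$,
Markov's inequality shows that we may fix $x$ and $c$ such that:
\begin{itemize}
\item $c$ is adjacent to neither $d_x$ nor $d'_x$ (so $c\ne x$);
\item $c$ has at most $240\sigma^2k$ thin neighbors in $C_x\cup C'_x$;
  and
\item the set $E=E_c\sm A_x$ has size at least $|E_c|/2\ge\sigma k/5$.
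\end{itemize}

By Lemma~\ref{l:square}, $E$ is complete to $(C_x\cup C'_x)\sm A_c$,
and in particular to $\{d_x,d'_x\}$.  Suppose that some $e\in E$ has
thick non-neighbors $u\in C_x$ and $u'\in C'_x$.  The traces of $u$ and
$u'$ are comparable, so they share more than $\sigma k$ vertices.  As
$21\beta+\sigma/2<\sigma$, one of these, say $z$, is adjacent to none
of $d_x,d'_x,e$.  Then $z\,u\,d_x\,e\,d'_x\,u'$ is a hole of length
six, a contradiction.

So, up to exchanging $C_x$ and $C'_x$, at least half of $E$ is complete
to the thick vertices of $C_x$.  This part of $E$ is then complete to
all of $C_x$ except for the thin neighbors of $c$.  We obtain a clique
of size at least $(\sigma/10+1-\beta-240\sigma^2)k>k$, a contradiction.
\bbox

\section{Two sets of small mass}
\label{sec:mass}

Both lemmas of this section are proved by halving the clique number of
the middle set of a frame.

\begin{lemma}
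  \label{l:cover}
  There is a number $\Gamma_2=k^{O(\log k)}$ with the following
  property.  If $(X,A,B)$ is a frame, $A$ covers $B$, and the
  neighborhood in $B$ of every vertex of $A$ is tame, then
  $m(B)\le\Gamma_2$.
\end{lemma}

\Proof Let $g(w)$ be the maximum of $m(B)$ over all such frames with
$\omega(A)\le w$.  Then $g(0)=0$.  It is enough to show that for
$1\le w\le k$,
$$g(w)\le 4k^2\,g(\lfloor w/2\rfloor)+3(\Gamma_1+1).$$
Let $B_1$ be the set of all $b\in B$ such that $A_b$ is the union of at
most $3k^2$ sets that are $w$-small, and let $B_2=B\sm B_1$.

Let $B'$ be a component of $B_1$.  By Lemma~\ref{l:top}, the set
$A\cap N(B')$ is the union of at most $4k^2$ sets that are $w$-small.
Each of them covers a subset of $B'$ of mass at most
$g(\lfloor w/2\rfloor)$.  Hence
$m(B_1)\le4k^2g(\lfloor w/2\rfloor)$.

We now build a rooted forest with vertex set $B_2$.  In each component
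of $B_2$ we choose a top, which is a root.  We delete it, treat the
rest of the component in the same way, and make the roots so obtained
its children.  The \emph{branch} of a vertex consists of this vertex
and its ancestors.  Of two vertices of $B_2$ adjacent in $G$, one is an
ancestor of the other.  So every clique of $B_2$ lies in a branch.

If $x$ is in the branch of $b$, then $x$ is a top of a connected set
containing $b$.  So $A_b\sm A_x$ is the union of at most $k-1$ sets
that are $w$-small.  Since $b\notin B_1$, any $3k$ or fewer vertices of
the branch of $b$ have a common neighbor in $A_b$, and therefore form a
tame set.  By Lemma~\ref{l:three}, no branch contains a sparse sequence
of three big cliques.  The following claim, applied with $Y=B_2$ and
$r=3$, completes the proof.

\vspace{2ex}

\noindent {\em Let $Y\subseteq B_2$ and $r\ge1$.  If no branch contains
  a sparse sequence of $r$ big cliques of $Y$, then
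  $m(Y)\le r(\Gamma_1+1)$.}

\vspace{1ex}

For $r=1$, the set $Y$ is light.  Let $r\ge2$.  Let $Y_0$ be the set of
vertices of $Y$ whose branch contains no big clique of $Y$.  It is
light.  Consider a vertex $y\in Y\sm Y_0$ with no ancestor in
$Y\sm Y_0$, and let $Y_y$ consist of $y$ and its descendants in $Y$.
The sets $Y_y$ partition $Y\sm Y_0$ and are pairwise anticomplete.  Let
$C$ be a big clique of $Y$ in the branch of $y$.  No branch contains a
sparse sequence of $r-1$ big cliques of $Y_y\sm D(C)$, because $C$
could be put in front of it.  By induction and Lemma~\ref{l:dense},
$m(Y_y)\le\Gamma_1+(r-1)(\Gamma_1+1)$, and the claim follows.  \bbox

\begin{lemma}
  \label{l:twin}
  There is a number $\Gamma_3=k^{O(\log k)}$ with the following
  property.  Let $(X,A,B)$ be a frame.  Suppose that for every $b\in B$
  there are vertices $u_b\in A\sm A_b$ and $v_b\in V(G)$ such that:
  \begin{itemize}
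  \item $u_b$ is complete to $A_b$;
  \item $v_b$ is adjacent to both $b$ and $u_b$; and
  \item the neighborhood of $v_b$ in $B$ is tame.
  \end{itemize}
  Then $m(B)\le\Gamma_3$.
\end{lemma}

\Proof We begin with a remark.

\vspace{2ex}

\noindent (1) {\em If $Y\subseteq B$ and the set
  $\{u_b:b\in Y\}$ is anticomplete to $Y$, then $m(Y)\le\Gamma_2$.}

\vspace{1ex}

Indeed, $X'=X\cup\{u_b:b\in Y\}$ is connected and anticomplete to $Y$.
For $b\in Y$, the vertex $v_b$ has a neighbor in $Y$, so it is not in
$X'$.  Hence $(X',\{v_b:b\in Y\},Y)$ is a frame, and
Lemma~\ref{l:cover} applies to it.  This proves~(1).

\vspace{2ex}

Let $h(w)$ be the maximum of $m(B)$ over all frames as in the statement
with $\omega(A)\le w$.  If $A$ is stable, then every $A_b$ is empty, so
$h(1)\le\Gamma_2$ by~(1).  It is enough to show that for
$2\le w\le k$,
$$h(w)\le(k^2+1)\left((k^2+k)\,h(\lfloor w/2\rfloor)+\Gamma_2\right).$$

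For $R\subseteq A$, let $\mu(R)$ be the least number of $w$-small sets
with union $R$.  For $b\in B$, define
$$\pi(b)=\min_{R\subseteq A}\ \big(k\,\omega(A_b\sm R)+\mu(R)\big).$$
This is an integer between $0$ and $k^2$.  Partition $B$ into at most
$k^2+1$ classes according to the value of $\pi$, and let $B'$ be a
component of one class.  Let $x$ be a top of $B'$, and set
$E=(A\cap N(B'))\sm A_x$, so that $\mu(E)\le k-1$.  Let $R$ attain the
minimum in the definition of $\pi(x)$, so that $\mu(R)\le k^2$.

Suppose that $u_b\in A_x\sm R$ for some $b\in B'$.  The set
$A_b\sm(R\cup E)$ is included in $A_x\sm R$ and is complete to $u_b$.
So its clique number is less than that of $A_x\sm R$, and
$$\pi(b)\le k\,(\omega(A_x\sm R)-1)+\mu(R)+\mu(E)<\pi(x),$$
a contradiction.

It follows that for every $b\in B'$, either $u_b\in R\cup E$, or $u_b$
has no neighbor in $B'$.  The vertices of the second kind form a set of
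mass at most $\Gamma_2$ by~(1).  The set $R\cup E$ is the union of at
most $k^2+k$ sets $P$ that are $w$-small.  For each of them, the frame
$(X,P,\{b\in B':u_b\in P\})$ satisfies the hypotheses of the lemma.  So
$m(B')\le(k^2+k)h(\lfloor w/2\rfloor)+\Gamma_2$, as required.  \bbox

\section{Decomposition of short-holed graphs}
\label{sec:schemes}

Set
$$J=\lceil\log\chi(G)\rceil,\qquad \Delta=k(J+1),\qquad
s=\Delta^2k,\qquad t=2(s+1)^2\Delta.$$
A \emph{label} is a binary word of length less than $\Delta$, possibly
empty.  We say that a set $F$ of labels \emph{isolates} a label
$\lambda$ from a set $S$ of labels if $\lambda\in F$ and
$F\cap S\subseteq\{\lambda\}$.  The next lemma is the usual
probabilistic construction of cover-free families, see~\cite{eff,linial}.

\begin{lemma}
  \label{l:family}
  There is a family $\cal F$ of at most $t$ sets of labels such that
  for every label $\lambda$ and every set $S$ of at most $s$ labels,
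  some member of $\cal F$ isolates $\lambda$ from $S$.
\end{lemma}

\Proof Form $t$ random sets, putting each label in each set
independently with probability $1/(s+1)$.  One such set isolates
$\lambda$ from $S$ with probability at least $1/(e(s+1))$.  So they all
fail with probability at most
$\exp(-2(s+1)\Delta/e)<2^{-(s+1)\Delta}$.  There are at most
$2^{(s+1)\Delta}$ pairs $(\lambda,S)$.  \bbox

We fix such a family $\cal F$, and we set
$$\Lambda=2(\Gamma_2+1+t\,\Gamma_3).$$

Let $W\subseteq V(G)$.  A \emph{marker} for $W$ is a vertex outside $W$
whose neighborhood in $W$ is tame.  A marker for $W$ is also a marker
for every subset of $W$.  For $0\le d\le\Delta$, a \emph{$d$-scheme}
for $W$ gives to each $x\in W$ a label $p(x)$ of length less than $d$,
and a set $\ell(x)$ of at most $d^2k$ labels, in such a way that the
following hold.
\begin{itemize}
\item[(S1)] For every label $\lambda$, we have
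  $m(p^{-1}(\lambda))\le\Lambda$.
\item[(S2)] If $x,y\in W$ are adjacent and $p(x)\ne p(y)$, then
  $p(y)\in\ell(x)$ or $p(x)\in\ell(y)$.
\item[(S3)] If $K$ is a non-empty clique of markers for $W$ and
  $Z=\com(K)\cap W$, then $|p(Z)|\le d\,\omega(Z)$.
\end{itemize}
The empty set has a $0$-scheme, and a $d$-scheme is a $d'$-scheme
whenever $d\le d'\le\Delta$.  Only (S1) and (S2) are used to color the
graph.  Property (S3) is what keeps the sets $\ell(x)$ short in the
induction.

We now describe one step of the decomposition.  Let $M$ be the set of
all markers for $W$, and let $Y$ be a set disjoint from $W$ that is
either empty or connected.  Consider a component $H$ of
$G[W\cup M\cup Y]$ that meets $W$.  If $H$ meets $Y$, let $L_0=Y$.
Otherwise, let $L_0$ consist of one arbitrary vertex of $W$ in $H$.
Let $L_i$ be the set of vertices at distance $i$ from $L_0$ in $H$, and
let $W_i=L_i\cap W$.  Note that $L_i\subseteq W\cup M$ for $i\ge1$.  We
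refer to all these levels, over all components $H$, as a \emph{search
  of $W$ from $Y$}.  A \emph{block} of the search is a subset of some
$W_1$, or a subset of some $W_i$ with $i\ge2$ that is covered by
$W_{i-1}$.

\begin{lemma}
  \label{l:split}
  Let $d<\Delta$.  If every block of a search of $W$ has a $d$-scheme,
  then $W$ has a $(d+1)$-scheme.
\end{lemma}

\Proof Distinct components $H$ are anticomplete, and a clique of
markers has all its common neighbors from $W$ in one component.  So it
is enough to define the scheme and check (S1)--(S3) in each component
separately.  Fix one.  For $i\ge2$, let
$X_i=L_0\cup\dots\cup L_{i-2}$, and observe that $(X_i,L_{i-1},L_i)$ is
a frame.

For $i=0,1,2,\dots$ in turn, we partition $W_i$ into two sets $U_i$ and
$B_i$, and we choose a $d$-scheme $(p_i,\ell_i)$ for $B_i$.  We take
$B_0=\emptyset$ and $B_1=W_1$.  For $i\ge2$, a vertex $b\in W_i$ is put
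in $U_i$ if one of the following holds, and in $B_i$ otherwise.
\begin{itemize}
\item[(a)] $b$ has a neighbor in $M\cap L_{i-1}$.
\item[(b)] The neighborhood of $b$ in $B_{i-1}$ is not tame.
\item[(c)] Neither (a) nor (b) holds, and there are a label $\lambda$
  and a clique $K\subseteq L_i\cap N(b)$ meeting $M$, such that
  $p_{i-1}^{-1}(\lambda)$ meets $\com(K)$ but not $\com(K\cup\{b\})$.
\end{itemize}
By (a), the set $B_i$ is a block, so it does have a $d$-scheme.  If
$b\in W_i$ does not satisfy (b), then $b$ is a marker for $B_{i-1}$,
and (S3) applied to the clique $\{b\}$ shows that
\begin{equation}
  \label{eq:S}
  S_b:=p_{i-1}(N(b)\cap B_{i-1})\quad\mbox{has size at most }dk.
\end{equation}
For $b\in B_1$, we set $S_b=\emptyset$.

\vspace{2ex}

We claim that $m(U_i)\le\Lambda/2$.  This is clear for $i\le1$, so let
$i\ge2$.  The vertices satisfying (a) form a set of mass at most
$\Gamma_2$ by Lemma~\ref{l:cover}.  Those satisfying (b) form a light
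set by Lemma~\ref{l:wild}.

For each $b$ satisfying (c), fix a suitable label $\lambda_b$ and
clique $K_b$, a vertex $v_b\in K_b\cap M$, and a vertex
$u_b\in p_{i-1}^{-1}(\lambda_b)\cap\com(K_b)$.  By~(\ref{eq:S}), we may
also fix $F_b\in\cal F$ that isolates $\lambda_b$ from $S_b$.  Now let
$F\in\cal F$, and consider the frame $(X_i,A,B)$ where
$$A=p_{i-1}^{-1}(F),\qquad B=\{b:F_b=F\}.$$
Let $b\in B$.  Then $u_b\in A$, and $u_b$ is not adjacent to $b$
by~(c).  Every $a\in A_b$ has label $\lambda_b$, so by (c) it has a
non-neighbor $c\in K_b$.  Lemma~\ref{l:square}, applied to the edge
$bc$ of the frame $(X_i,L_{i-1},L_i)$, shows that $a$ is adjacent to
$u_b$.  So $u_b$ is complete to $A_b$.  Finally, $v_b$ is a marker for
$W$ adjacent to $b$ and $u_b$.  By Lemma~\ref{l:twin},
$m(B)\le\Gamma_3$.  Summing over $F$ proves the claim.

\vspace{2ex}

Let $U$ be the union of the sets $U_i$.  Levels of the same parity are
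pairwise anticomplete, so $m(U)\le\Lambda$.  For $x\in U$, let $p(x)$
be the empty word and $\ell(x)=\emptyset$.  For $b\in B_i$, let $p(b)$
be the bit $i\bmod2$ followed by $p_i(b)$.  Let $\ell(b)$ consist of
the empty word, the words of $\ell_i(b)$ of length less than $d$
preceded by the bit $i\bmod2$, and the words of $S_b$ preceded by the
other bit.  Then $|\ell(b)|\le1+d^2k+dk\le(d+1)^2k$.

Property (S1) holds for the empty word as we just saw.  It holds for
the other labels because levels of the same parity are anticomplete.
Property (S2) holds because every edge has an end in $U$, or lies in
some $B_i$, or joins some $B_i$ to $B_{i-1}$.

It remains to prove (S3).  Let $K$ be a non-empty clique of $M$, and
let $Z=\com(K)\cap W$.  We may assume that $Z\ne\emptyset$.  Since $U$
accounts for a single label, it is enough to show that
$|p(Z\sm U)|\le d\,\omega(Z)$.

\vspace{2ex}

\noindent {\em Case 1:} $Z\sm U$ is included in one set $B_j$.
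\\
Then the inequality is (S3) for $B_j$.

\vspace{2ex}

\noindent {\em Case 2:} $Z$ meets at least two sets $B_j$.
\\
Let $i$ be minimum such that $K$ meets $L_i$.  Then $Z$ lies in the
levels $i-1$, $i$ and $i+1$.  As $B_0=\emptyset$, we have $i\ge1$, so
$Z\cap B_{i+1}=\emptyset$ by~(a).  Hence $Z$ meets both $B_{i-1}$ and
$B_i$, which implies $i\ge2$ and $K\subseteq L_i$.  Let $Q$ be a
maximum clique of $Z\cap B_i$.  By (S3) for $B_i$,
$$|p_i(Z\cap B_i)|\le d\,|Q|.$$

Let $Z'=\com(K\cup Q)\cap B_{i-1}$.  Add the vertices of $Q$ to $K$ one
at a time.  None of them satisfies (a), (b) or (c), so no label
disappears from the set of common neighbors in $B_{i-1}$.  That is,
$p_{i-1}(Z')=p_{i-1}(Z\cap B_{i-1})$.  Since no vertex of $Q$ satisfies
(b), the set $K\cup Q$ is a clique of markers for $B_{i-1}$.  Also,
$Z'$ is a subset of $Z$ that is complete to $Q$.  By (S3) for
$B_{i-1}$,
$$|p_{i-1}(Z\cap B_{i-1})|\le d\,\omega(Z')\le d\,(\omega(Z)-|Q|).$$
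The sum of the last two displayed inequalities is what we need.  \bbox

\begin{theorem}
  \label{th:scheme}
  The set $V(G)$ has a $\Delta$-scheme.
\end{theorem}

\Proof We prove by induction on $w\le k$ that every set $W$ with
$\omega(W)\le w$ has a $w(J+1)$-scheme.  For $w=0$, the set $W$ is
empty.  Let $w\ge1$ and $d=(w-1)(J+1)$.

\vspace{2ex}

\noindent {\em Claim.  Let $0\le j\le J$, and let $(X,A,B)$ be a frame
  such that $A$ covers $B$, $\omega(A\cup B)\le w$ and
  $\chi(A)\le2^j$.  Then $B$ has a $(d+j)$-scheme.}

\vspace{1ex}

We use induction on $j$.  If $j=0$, then $A$ is stable.  By
Lemma~\ref{l:square}, when $b$ ranges over a clique of $B$, the
non-empty sets $A_b$ form a chain.  So every non-empty clique of $B$
has a common neighbor in $A$.  Hence $\omega(B)\le w-1$, and $B$ has a
$d$-scheme.

If $j\ge1$, partition $A$ into two sets $A'$ and $A''$ of chromatic
number at most $2^{j-1}$.  The set $X\cup A'$ is connected; take a
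search of $B$ from it.  In the component that contains $X\cup A'$, the
vertices of $B$ in level~$1$ are exactly the vertices of $B$ with a
neighbor in $A'$.  All other vertices of $B$ have a neighbor in $A''$.
So every block is covered by $A'$ or by $A''$, and has a
$(d+j-1)$-scheme.  The claim follows from Lemma~\ref{l:split}.

\vspace{2ex}

Now let $\omega(W)\le w$, and take a search of $W$ from the empty set.
A block in level~$1$ is complete to a vertex of $W$, so its clique
number is at most $w-1$ and it has a $d$-scheme.  A block $B$ in a
level $i\ge2$ has a $(d+J)$-scheme, by the claim applied to the frame
$(L_0\cup\dots\cup L_{i-2},W_{i-1},B)$.  By Lemma~\ref{l:split}, $W$
has a $(d+J+1)$-scheme.  \bbox

\section{Bounding $\chi$}
\label{sec:chi}

\begin{lemma}
  \label{l:mass}
  There is an absolute constant $c$ such that
  $$m(V(G))\le 2^{c\log^2k}\,(J+1)^{10}.$$
\end{lemma}

\Proof Let $(p,\ell)$ be given by Theorem~\ref{th:scheme}.  Every set
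$\ell(x)$ has size at most $s$.  Assign to each vertex $x$ a member of
$\cal F$ that isolates $p(x)$ from $\ell(x)$.  By (S2), two adjacent
vertices that are assigned the same member have the same label.  So,
for each $F\in\cal F$, the function $p$ is constant on every component
of the set of vertices that are assigned $F$.  By (S1), this set has
mass at most $\Lambda$.  Hence $m(V(G))\le t\Lambda$.  The result
follows since $\Lambda\le t\,k^{O(\log k)}$ and $t=O(k^7(J+1)^5)$.
\bbox

\noindent{\bf Proof of Theorem~\ref{th:main}.}\ \ Let
$T(k)=2^{C\log^3k}$, where $C$ is a sufficiently large constant.  We
prove by induction on $k\ge1$ that every short-holed graph $G$ with
$\omega(G)\le k$ satisfies $\chi(G)\le T(k)$.  This is clear for $k=1$.
For $2\le k<10^{10}$, it follows from Theorem~\ref{th:ss} and the
choice of $C$.

Let $k\ge10^{10}$, and suppose that $\chi(G)>T(k)$.  By deleting
vertices, we may assume that $\chi(G)=\lfloor T(k)\rfloor+1$.  Then
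$J+1\le4C\log^3k$, so
$$(J+1)^{10}\le2^{(10\log(4C)+30)\log^2k}.$$
A light set has clique number at most $(1-\eps)k$, and
$$\log^3((1-\eps)k)\le(\log k-\eps)^3\le\log^3k-\eps\log^2k.$$
So, by induction, every light set has chromatic number at most
$T(k)\,2^{-C\eps\log^2k}$.  By Lemma~\ref{l:mass},
$$\chi(G)\le T(k)\,2^{(c+10\log(4C)+30-C\eps)\log^2k}.$$
For large $C$ the exponent is negative, a contradiction.  \bbox

\end{document}
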